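# Explaining edge-coloured graphs by phylogenetic networks of arbitrary level

Claude

*Autonomous unpublished manuscript*

**Abstract.** A labelled network explains an edge-coloured complete graph if the colour of each pair is the label of its least common ancestor. Lindeberg, Scholz and Hellmuth characterized the colourings explained by galled trees. With Wieseke, they later characterized the two-colourings explained by level-1 networks. We characterize the colourings explained by level-$k$ networks, for every $k$ and any number of colours, and recognize them in time $2^{O(k^2)}n^2$. We show that minimizing the level or the number of hybrids is NP-hard. For both usual definitions of level, we prove fixed-parameter tractability and bound the size of minimal obstructions independently of the number of colours. For galled trees we obtain the sharp bound of eight vertices.

## 1. Introduction

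A *strudigram* $S=(X,\sigma)$ is a finite nonempty set $X$ with a colour $\sigma(xy)$ on each unordered pair. We write $n=|X|$ and $S[W]$ for the substructure induced by $W$. Graphs are strudigrams with two colours.

A vertex $z\notin\{x,y\}$ *distinguishes* $x$ and $y$ if $\sigma(zx)\ne\sigma(zy)$. A *module* is a nonempty set no two of whose vertices are distinguished by an outside vertex. *Twins* are two vertices that form a module. We call $S$ *primitive* if $n\ge3$ and its only modules are $X$ and the singletons ("truly-primitive" in [15]).

A *network* on $X$ is an acyclic digraph with a single root and with leaf set $X$. A *hybrid* is a vertex of indegree at least two. A network with labelled inner vertices *explains* $S$ if any two leaves $x,y$ have a unique least common ancestor (lca), and its label is $\sigma(xy)$.

For a connected subgraph $B$ of a network $N$, let $h(B)$ be the number of vertices of indegree at least two in $B$, and let $r(B)=|E(B)|-|V(B)|+1$. Two notions of level are in use. Taking maxima over the blocks (biconnected components) of $N$, they are
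$$\operatorname{lev}(N)=\max_B h(B),\qquad \operatorname{rlev}(N)=\max_B r(B).$$
The first is the level used in [10, 15, 16]. Galled trees are the networks with $\operatorname{rlev}\le1$. We write $h(S)$, $r(S)$, $\operatorname{lev}(S)$ and $\operatorname{rlev}(S)$ for the minima over all networks explaining $S$.

A *minimal obstruction* to a property is a strudigram that fails it while all its proper induced substructures have it.

### Previous results

- Böcker and Dress [2] characterized the strudigrams explained by trees.
- Hellmuth and Scholz [11, 12] characterized the graphs with $\operatorname{rlev}\le1$. There are 25 minimal obstructions among graphs, and the largest has eight vertices.
- Lindeberg, Scholz and Hellmuth [15] proved that a strudigram has $\operatorname{rlev}\le1$ if and only if the prime quotients of its modular decomposition are *polar-cats* (see Section 7). They also gave a polynomial recognition algorithm.
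- Lindeberg, Scholz, Wieseke and Hellmuth [16] proved that a graph has $\operatorname{lev}\le1$ if and only if each primitive induced subgraph becomes a cograph after deleting one vertex. They gave a linear-time recognition algorithm, and upper-bound constructions for higher levels.

I know of no earlier characterization or polynomial recognition algorithm for any $k\ge2$, even for graphs. The final section of [15] asks for a level-$k$ characterization and for the complexity of minimizing the number of hybrids. It also asks whether the bound of eight holds with more colours. We answer these three questions.

### New results

Call $S$ *$k$-reducible* if it can be reduced to one vertex by deleting vertices one at a time, so that all but at most $k$ of the deleted vertices have a twin at the moment of deletion.

**Theorem 1.** For every strudigram $S$ and every $k\ge0$, the following are equivalent:

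1. $\operatorname{lev}(S)\le k$;
2. every prime quotient of $S$ is $k$-reducible;
3. every primitive induced substructure of $S$ is $k$-reducible.

Moreover, $h(S)\le k$ if and only if $S$ itself is $k$-reducible.

**Theorem 2.** Let $k\ge1$.

- (a) Each of $\operatorname{lev}(S)\le k$ and $h(S)\le k$ can be decided in time $2^{O(k^2)}n^2$.
- (b) If $k$ is part of the input, both problems are NP-complete, even for primitive graphs.
- (c) Each of $\operatorname{rlev}(S)\le k$ and $r(S)\le k$ can be decided in time $f(k)\,n^{O(1)}$, for a computable $f$.

The algorithms construct a suitable network when one exists.

For fixed $k$, the time in (a) is linear in the size of the colour matrix.

**Theorem 3.** Let $k\ge1$. For any number of colours, a minimal obstruction

- (a) to $\operatorname{lev}\le k$ has at most $2^{O(k^2)}$ vertices;
- (b) to $\operatorname{rlev}\le k$ has $O(k^{13})$ vertices;
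- (c) to being explained by a galled tree has at most eight vertices, and this is sharp.

## 2. Preliminaries

We write $u\preceq v$ if $v$ is an ancestor of $u$, and every vertex is its own ancestor. A set $W\subseteq X$ is *tree-like* if it is empty or $S[W]$ is explained by a tree. It is *primitive* if $S[W]$ is. In algorithms, colours are integers of size at most $n^2$.

We use the following known facts.

**(F1)** [2; 15, Thm. 4.6] A set is tree-like if and only if it has no primitive subset, and if and only if it has no primitive subset of size 3 or 4. Four vertices on which one colour forms exactly a path $P_4$ are not tree-like.

**(F2)** [5, 6] The modules that overlap no other module are the nodes of a tree, the *modular decomposition*, which can be computed in time $O(n^2)$. Choosing one vertex from each child of an inner node gives its *quotient*. The quotient is either monochromatic (a *series* node) or primitive (a *prime* node). The modules are exactly the nodes and the unions of children of a series node. A module is tree-like if and only if it contains no prime node.

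**(F3)** [15, Prop. 5.5] Replacing each prime node of this tree by a network explaining its quotient gives a network explaining $S$. The pieces are joined at cut vertices, so each nontrivial block lies in one piece.

**(F4)** [7] If $S$ and $S[U]$ are primitive and $|X\setminus U|\ge2$, then $U\cup\{x,y\}$ is primitive for some distinct $x,y\notin U$.

**(F5)** [10] Each block $B$ of a network has a vertex $\rho_B$ from which all its vertices are reachable within $B$.

All arcs entering a vertex lie in one block. Also, $r(N)$ is the sum of $\operatorname{indeg}-1$ over the hybrids. Hence $h(N)\le r(N)$, and at most $2r(N)$ arcs enter hybrids.

If $N$ explains $S$, then the ancestors of $W$ induce a network explaining $S[W]$. So all four parameters are monotone under taking substructures. Suppressing a vertex of indegree and outdegree one, or deleting a root of outdegree one, increases no parameter. It therefore does not matter whether such vertices are allowed.

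**Lemma 4.** The number $\operatorname{lev}(S)$ equals the maximum of $h$ over the prime quotients of $S$, and also its maximum over the primitive substructures. The same holds for $\operatorname{rlev}$ and $r$. An empty maximum is $0$.

*Proof.* By (F3) and monotonicity, it suffices to show that $h(S)\le\operatorname{lev}(S)$ and $r(S)\le\operatorname{rlev}(S)$ for primitive $S$. Among the explaining networks that minimize the relevant level, take $N$ with fewest vertices. We show that $N$ has at most one nontrivial block.

Let $B$ be a nontrivial block, and let $D$ be the set of descendants of vertices of $B-\rho_B$. We claim that each arc $(u,w)$ entering $D$ from outside is an arc of $B$, so that $u=\rho_B$.

There is a directed path from $\rho_B$ to $w$ that starts with an arc $e$ of $B$ and then stays in $D$. Paths from the root to $u$ and to $\rho_B$ avoid $D$. So either $(u,w)=e$, or these two arcs lie on a common undirected cycle. This proves the claim.

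Thus the ancestors outside $D$ of any leaf in $D$ are exactly the ancestors of $\rho_B$. Hence $D\cap X$ is a module. If it were a single leaf, we could replace $D$ by that leaf, attached to $\rho_B$, contradicting minimality. So $X\subseteq D$. Then $D\cup\{\rho_B\}$ induces a network explaining $S$, and by minimality this is $N$.

Every nontrivial block therefore contains all arcs leaving the root, so there is at most one. ∎

## 3. The characterization

A *layering* of *cost* $m$ is an ordered partition $(X_0,\dots,X_m)$ of $X$ in which each $X_j$ is a tree-like module of $S[X_0\cup\dots\cup X_j]$. Write $\lambda(x)=j$ for $x\in X_j$. Thus a vertex never distinguishes two vertices of one later layer. We always discard empty layers. A layering restricts to a layering of any substructure.

**Proposition 5.** $h(S)$ is the minimum cost of a layering of $S$.

*Proof.* Let $N$ explain $S$. List its root $\eta_0$ and its hybrids $\eta_1,\dots,\eta_m$ so that ancestors come first. Deleting all arcs that enter hybrids leaves trees $T_j$ rooted at $\eta_j$. (This is a form of the tree-component decomposition; cf. [9].) Put $X_j=X\cap V(T_j)$. Then:

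$(*)$ The ancestors of $x\in V(T_j)$ are the vertices on the path from $\eta_j$ to $x$ in $T_j$, together with the ancestors of $\eta_j$.

By $(*)$, two vertices of $X_j$ have the same lca in $T_j$ as in $N$. So $X_j$ is tree-like.

Let $z\in X_i$ and $x\in X_j$ with $i<j$. By $(*)$ and the choice of order, no vertex of $T_j$ is an ancestor of $z$. The common ancestors of $z$ and $x$ are therefore those of $z$ and $\eta_j$. So $\sigma(zx)$ does not depend on $x\in X_j$, and we have a layering of cost at most $m$.

Conversely, take a layering of cost $m$. The following construction extends the idea in [16] of adding single vertices as hybrids.

1. For each $j$, take a tree explaining $S[X_j]$ and add a new vertex $\eta_j$ above its root.
2. For each $x\in X_i$, subdivide the arc entering $x$ by vertices $u_{x,i+1},\dots,u_{x,m}$, in this order from top to bottom.
3. Add the arc $(u_{x,j},\eta_j)$, and label $u_{x,j}$ with the colour between $x$ and $X_j$.

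This is a network with root $\eta_0$, and its hybrids are among $\eta_1,\dots,\eta_m$. Pairs within a layer keep their lca.

Let $x\in X_i$ and $y\in X_j$ with $i<j$. Then $u_{x,j}$ is a common ancestor of $x$ and $y$. The vertices below it on the path to $x$ reach no leaves except $x$ and those in layers after $X_j$. Every other ancestor of $x$ is an ancestor of $u_{x,j}$. So $u_{x,j}$ is the unique lca, and it has the right label. ∎

*Proof of Theorem 1.* A tree-like module with at least two vertices contains twins. Hence the last layer of a layering can be removed by twin deletions followed by one arbitrary deletion. The layer $X_0$ reduces to one vertex by twin deletions alone. So a layering of cost at most $k$ shows that $S$ is $k$-reducible.

Conversely, undo a deletion sequence step by step. If the restored vertex has a twin, put it in the layer of that twin. Otherwise make it a new last layer. Both operations preserve layerings, so a $k$-reducible strudigram has a layering of cost at most $k$.

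Now apply Proposition 5 and Lemma 4. ∎

In a primitive strudigram the last layer is a single vertex. For $k=1$ and two colours, Theorem 1 is therefore the characterization in [16].

We record three consequences for later use.

**Lemma 6.** Fix a layering of cost at most $m$. Let $v_1,v_2,\dots$ be distinct vertices, and suppose that one of the following holds:

- each $v_{j+1}$ distinguishes $v_j$ from every term before $v_j$;
- each $v_{j+1}$ distinguishes $v_j$ from every term after $v_{j+1}$.

Then the sequence splits into at most $(m+1)^2$ intervals, each contained in one layer.

*Proof.* Suppose $\lambda(v_{j+1})<\lambda(v_j)$. In the first case $v_j$ is the first term in its layer, and in the second case it is the last. So there are at most $m$ such descents. Each of the at most $m+1$ nondecreasing stretches splits into at most $m+1$ constant ones. ∎

**Lemma 7.** $S$ has at most $h(S)$ prime nodes.

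*Proof.* Fix an optimal layering. For a prime node $M$, choose from each child a vertex with least $\lambda$. These vertices form a primitive set $Q_M$. Its last layer is a single vertex $x_M$, and $\lambda(x_M)\ge1$. We show that the numbers $\lambda(x_M)$ are distinct.

Suppose $\lambda(x_M)=\lambda(x_{M'})$ with $M\not\subseteq M'$. Then $x_M\notin M'$. This is clear if $M$ and $M'$ are disjoint. Otherwise $M'$ lies in a child of $M$. That child has a vertex in an earlier layer than $x_M$, so it is not the child containing $x_M$.

Every $z\in Q_{M'}\setminus\{x_{M'}\}$ lies in an earlier layer than $x_{M'}$, so $\sigma(zx_{M'})=\sigma(zx_M)$. This colour does not depend on $z$, because $M'$ is a module. Hence $Q_{M'}\setminus\{x_{M'}\}$ is a module of $S[Q_{M'}]$, a contradiction. ∎

**Lemma 8.** Let $S$ be a minimal obstruction to $\operatorname{lev}\le k$ or to $\operatorname{rlev}\le k$, with $n\ge5$. Then $S$ is primitive, it has a proper primitive subset $U$ with $|X\setminus U|\le2$, and $h(S)\le k+2$.

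*Proof.* Lemma 4 shows that $S$ is primitive. By (F1) it has a proper primitive subset. By (F4), a maximal one, $U$, misses at most two vertices. Lemma 4 gives $h(S[U])\le k$, and we add the missing vertices as new layers. ∎

## 4. NP-completeness

*Proof of Theorem 2(b).* Layerings of $S$, or of its prime quotients, are certificates. So both problems are in NP.

Let $G$ be a connected graph with at least two vertices, and let $\tau(G)$ be its vertex cover number. Form $G^\circ$ by attaching a pendant vertex $v'$ to each vertex $v$. We show that $G^\circ$ is primitive and that
$$\operatorname{lev}(G^\circ)=h(G^\circ)=\tau(G).$$
This suffices, since Vertex Cover is NP-hard on connected graphs.

A module of $G^\circ$ with at least two vertices obeys three rules:

- if it contains two pendant vertices $u'$ and $v'$, it contains $v$;
- if it contains $v\in V(G)$, it contains $v'$;
- if it contains $v$ and $v'$, it contains every neighbour of $v$.

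So it is the whole vertex set. Thus $G^\circ$ is primitive, and $\operatorname{lev}(G^\circ)=h(G^\circ)$.

Deleting a vertex cover of $G$ from $G^\circ$ leaves disjoint edges and isolated vertices, which form a tree-like graph. Hence $h(G^\circ)\le\tau(G)$.

For $W\subseteq V(G^\circ)$, let $G_W$ be the subgraph of $G$ induced by $\{v: v,v'\in W\}$. Call $v$ *active* if it is a non-isolated vertex of $G_W$. Let $M$ be a tree-like module of $G^\circ[W]$ with $|M|\ge2$. The three rules still apply to vertices present in $W$.

If $M$ contained an active vertex $v$, with neighbour $u$ in $G_W$, it would contain the induced path $v'vuu'$. So $M$ contains no active vertex. By the first rule, it contains the pendant vertex of at most one active vertex.

Consequently, removing any tree-like module from $W$ lowers $\tau(G_W)$ by at most one. If $W$ is tree-like, then $G_W$ has no edges. So every layering of $G^\circ$ has cost at least $\tau(G)$. ∎

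The reduction only doubles the number of vertices. Under the Exponential Time Hypothesis it therefore excludes algorithms with running time $2^{o(k)}n^{O(1)}$ [13].

## 5. Algorithm and obstructions for level $k$

A *chain* is a sequence of distinct vertices $v_0,v_1,\dots$ such that, for all $j\ge1$,
$$\sigma(v_{j+1}v_0)=\dots=\sigma(v_{j+1}v_{j-1})\ne\sigma(v_{j+1}v_j).$$
For graphs, chains appear in [4], and they are used for cograph deletion in [14]. Every interval of a chain is a chain. A module containing $v_0$ and $v_1$ contains the whole chain.

Given a vertex $a$, define a digraph on $X\setminus\{a\}$ with an arc $y\to z$ whenever $z$ distinguishes $a$ and $y$. The smallest module containing $a$ and $b$ consists of $a$ and the vertices reachable from $b$. A shortest path starting at $b$, preceded by $a$, is a chain.

**Lemma 9.** A chain $v_0,\dots,v_4$ is not tree-like.

*Proof.* Otherwise its vertex set splits into two nonempty parts with all pairs between them of one colour $c$. Both parts are modules, so $v_0$ and $v_1$ lie in different parts. Each of $v_3,v_4$ sees $v_0$ and $v_1$ in the same colour, which must be $c$.

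Choose $u\in\{v_0,v_1\}$ with $\sigma(uv_2)\ne c$. On $\{u,v_2,v_3,v_4\}$, the colour $c$ forms exactly the path $v_3\,u\,v_4\,v_2$. This contradicts (F1). ∎

For $a\in Y\subseteq X$, there is a unique maximal tree-like module $M(Y,a)$ of $S[Y]$ containing $a$. To find it, take the highest tree-like node containing $a$ in the decomposition of $S[Y]$. If its parent is a series node, add all its tree-like siblings. By (F2), this is correct and takes time $O(n^2)$.

**Lemma 10.** Given $b\in Y\setminus M(Y,a)$, one can find in time $O(n^2)$ a set $F(Y,a,b)\subseteq Y\setminus\{a,b\}$ of at most eight vertices with the following property. If a layering of a set containing $F(Y,a,b)\cup\{a,b\}$ has $\lambda(a)=\lambda(b)$, then $\lambda(z)>\lambda(a)$ for some $z\in F(Y,a,b)$.

*Proof.* Run breadth-first search from $b$ in the digraph above, formed within $S[Y]$. If some vertex has distance three from $b$, let $F$ consist of the three vertices after $b$ on a shortest path to it.

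Otherwise every reachable vertex has distance at most two. The smallest module containing $a$ and $b$ is not tree-like, so it has a non-tree-like subset $Q$ of size at most four. Let $F$ consist of the vertices of $Q$ and their search predecessors, omitting $a$ and $b$.

In both cases $F\cup\{a,b\}$ is not tree-like, by Lemma 9 or by the choice of $Q$. Also, no proper module of $S[F\cup\{a,b\}]$ contains both $a$ and $b$. So $a$ and $b$ cannot both lie in the last layer of a layering of this set. This gives the stated property.

To find $Q$, split the current set into five nearly equal parts. By (F1), some part can be discarded so that the rest is still not tree-like. Test this using (F2), and repeat until at most four vertices remain. The sizes decrease geometrically, so the total time is $O(n^2)$. ∎

A *guess* is a sequence $R=(g_1,\dots,g_s)$ of distinct vertices. A layering *fits* $R$ if $0<\lambda(g_1)<\dots<\lambda(g_s)$.

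**Lemma 11.** Given $R$, in time $O(9^sn^2)$ one can find either a layering of $S$ of cost at most $s$, or a set $C(R)$ of at most $4\cdot9^s$ vertices with the following property. If a layering of a set containing $R\cup C(R)$ fits $R$, then some $z\in C(R)$ has
$$\lambda(z)\notin\{0,\lambda(g_1),\dots,\lambda(g_s)\}.$$

*Proof.* Put $Y_s=X$. For $i=s,\dots,1$, put
$$Y_{i-1}=Y_i\setminus M(Y_i\cup\{g_i\},g_i).$$
Each $Y_i\setminus Y_{i-1}$ is empty or a tree-like module of $S[Y_i]$. If $Y_0$ is tree-like, we obtain a layering of cost at most $s$.

Otherwise take a non-tree-like set $C_0\subseteq Y_0$ with at most four vertices. For $i=1,\dots,s$, define
$$C_i=C_{i-1}\cup\bigcup_{b\in C_{i-1}}F(Y_i\cup\{g_i\},g_i,b).$$
Inductively $C_i\subseteq Y_i$, so Lemma 10 applies at each step. Moreover $|C_i|\le4\cdot9^i$. Put $C(R)=C_s$.

Suppose a layering fits $R$ but uses only the indices $0,\lambda(g_1),\dots,\lambda(g_s)$ on $C_s$. Write $\lambda(g_0)=0$. We show by induction that $C_i$ contains a vertex of index greater than $\lambda(g_i)$.

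For $i=0$ this holds because $C_0$ is not tree-like. If $b\in C_{i-1}$ has $\lambda(b)>\lambda(g_{i-1})$, then $\lambda(b)\ge\lambda(g_i)$ by our supposition. Either this inequality is strict, or Lemma 10 supplies a vertex of $C_i$ with larger index.

For $i=s$ this contradicts the supposition. ∎

**Proposition 12.** In time $2^{O(k^2)}n^2$ one can find either a layering of $S$ of cost at most $k$, or a set $W$ of at most $2^{O(k^2)}$ vertices with $h(S[W])>k$.

*Proof.* Build a search tree of guesses, starting with the empty one. At each guess $R$ apply Lemma 11, and stop if it returns a layering. Otherwise, if $|R|<k$, create a child for each way of inserting a vertex of $C(R)\setminus R$ into $R$. A guess of length $s$ has at most $4\cdot9^s(s+1)$ children, so the tree has $2^{O(k^2)}$ nodes.

If no layering is found, let $W$ be the union of all the sets $C(R)$. It contains the vertices of all guesses. Any layering of $S[W]$ fits the empty guess. By Lemma 11 and induction, it fits a guess of length $k$ in the tree. One more application shows that it uses at least $k+1$ positive indices. So $h(S[W])>k$. ∎

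*Proof of Theorem 2(a).* For $h$, use Propositions 12 and 5. The resulting network has size $O(kn)$. For $\operatorname{lev}$, do this for each prime quotient and use Lemma 4 and (F3). The quotients have at most $2n$ vertices in total. ∎

*Proof of Theorem 3(a).* Let $S$ be a minimal obstruction with $n\ge5$. By Lemma 8, it is primitive and $h(S)\le k+2$. By Lemmas 6 and 9, each chain in $S$ has at most $4(k+3)^2$ vertices.

Since $h(S)>k$, Proposition 12 gives a set $W$ with $h(S[W])>k$ and $3\le|W|\le2^{O(k^2)}$. For each ordered triple of distinct $a,b,c\in W$, primitivity gives a chain that starts with $a,b$ and ends at $c$. The union $W'$ of these chains has at most $4(k+3)^2|W|^3$ vertices.

Call a set $V\supseteq W$ *tight* if every module of $S[V]$ containing two vertices of $W$ contains all of $W$. Then $W'$ is tight. Choose a minimal tight set $V\subseteq W'$, and suppose $S[V]$ has a module $M$ with $1<|M|<|V|$.

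If $W\subseteq M$, then $M$ is tight, because its modules are modules of $S[V]$. Otherwise $M\cap W\subseteq\{x\}$ for some $x\in M$. Put $V'=(V\setminus M)\cup\{x\}$. A module of $S[V']$ becomes a module of $S[V]$ if we add $M$ whenever it contains $x$. This does not change its intersection with $W$, so $V'$ is tight. Both cases contradict minimality.

So $V$ is primitive, and $\operatorname{lev}(S[V])=h(S[V])>k$. Hence $V=X$, and $n\le|W'|\le2^{O(k^2)}$. ∎

## 6. Algorithm and obstructions for $\operatorname{rlev}$

This section adapts two ideas from phylogenetics: chain reduction [1, 3], and the decomposition of a network into the sides of a generator [8].

A sequence $x_1,\dots,x_m$ of distinct vertices is *alternating*, with colours $c_1,\dots,c_m$, if consecutive colours differ and $\sigma(x_ix_j)=c_i$ for all $i<j$. Its vertex set is tree-like. It is a *ladder* if each other vertex $y$ either sees all the $x_i$ in one colour, or satisfies $\sigma(yx_i)=c_i$ for all $i$. The vertices of the second kind form the *foot*. Every interval of a ladder is a ladder.

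**Lemma 13.** If $S$ has no twins, $r(S)\le k$ and $n>3k\ge3$, then $S$ has a ladder with at least $(n-3k)/(4k)$ vertices.

*Proof.* Take an explaining network $N$ with $r(N)\le k$ and fewest vertices. No vertex has both indegree and outdegree one. Let $H$ be the set of ancestors of hybrids.

The vertices outside $H$ form pendant trees. Two leaves with the same unique parent would be twins. Hence every vertex outside $H$ is a leaf, and each vertex of $H$ has at most one child outside $H$.

Call a vertex of $H$ *plain* if it has indegree one and exactly one child in $H$. It then has exactly one child outside $H$. We have
$$\sum_{u\in H}(\operatorname{outdeg}_H(u)-1)=r(N)-1\le k-1.$$
Only hybrids contribute negative terms, so at most $2k-1$ vertices have two or more children in $H$. Counting also the root and the hybrids, at most $3k$ vertices of $H$ are not plain.

Suppressing the plain vertices in $H$ gives a connected multigraph with at most $3k$ vertices and cycle rank at most $k$. So the plain vertices form at most $4k$ maximal paths. All but at most $3k$ leaves hang from these paths.

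The leaves hanging from one path form a ladder, whose colours are the labels of their parents. Its foot consists of the other leaves below the path. Consecutive labels differ, since otherwise there would be twins. ∎

The network in this proof has at most $2n+3k$ vertices. Put
$$\ell(K,t)=(K+1)^2\big((2K+1)t+2\big).$$

**Lemma 14.** Let $N$ explain $S$, with $r(N)\le K$. Every alternating sequence of length at least $\ell(K,t)$ has an interval $y_1,\dots,y_t$, with colours $d_1,\dots,d_t$, for which there are vertices $u_1\succ\dots\succ u_{t+1}$ of $N$ as follows. The vertices $u_2,\dots,u_{t+1}$ have indegree one, and for every leaf $z$ outside the sequence and every $i\le t$:

1. if $z\preceq u_{i+1}$, then $\sigma(zy_i)=d_i$;
2. if $z\not\preceq u_i$, then for all $j\ge i$ the common ancestors of $z$ and $y_j$ are those of $z$ and $u_i$.

*Proof.* Apply Lemma 6 to the layering obtained from $N$ in Proposition 5. Some $(2K+1)t+2$ consecutive terms $y_1,y_2,\dots$ lie in one of the trees $T_j$. Call this tree $T$, and put $u_i=\operatorname{lca}(y_i,y_{i+1})$.

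For $i\le(2K+1)t$ we have
$$\sigma(y_iy_{i+1})=\sigma(y_iy_{i+2})\ne\sigma(y_{i+1}y_{i+2}).$$
So $u_{i+1}$ lies strictly below $u_i$ in $T$. Let $B_i$ be the subtree of $T$ rooted at the child of $u_i$ leading to $y_i$. These $(2K+1)t$ subtrees are pairwise disjoint.

At most $2K$ arcs enter hybrids. Hence some $t$ consecutive subtrees $B_i$ contain no tail of such an arc. Keep the corresponding terms and renumber them.

All descendants in $N$ of vertices of $B_i$ now lie in $B_i$. By $(*)$, no vertex of $B_i$ lies below $u_{i+1}$. So $z\preceq u_{i+1}$ implies $\operatorname{lca}(z,y_i)=u_i$, which proves (1). Statement (2) follows from $(*)$, since $y_j$ lies below $u_i$ in $T$. ∎

**Lemma 15.** Let $x_1,\dots,x_m$ be a ladder of $S$ with $m>\ell(K,4)$. Suppose $N$ explains $S-x_m$ and $r(N)\le K$. Then one can construct in polynomial time a network explaining $S$ whose values of $r$ and $\operatorname{rlev}$ are at most those of $N$.

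*Proof.* Apply Lemma 14 to $x_1,\dots,x_{m-1}$ with $t=4$. Let $z$ be a leaf outside the ladder. If $z\preceq u_3$, then $z$ distinguishes $y_1$ and $y_2$, so it is in the foot. Otherwise it does not distinguish $y_3$ and $y_4$, so it is not in the foot.

Subdivide the arc entering $u_3$ by $m$ vertices, labelled $c_1,\dots,c_m$ from top to bottom. Attach new leaves representing $x_1,\dots,x_m$ to them. Then restrict the network to the ancestors of the new leaves and of the leaves outside the ladder. Neither $r$ nor $\operatorname{rlev}$ increases.

Pairs outside the ladder keep their lca. Pairs within the ladder, and pairs between the ladder and its foot, receive the right colours by construction. For any other $z$, statement (2) shows that its lca with a new leaf is its old lca with $y_3$. This label is the colour in which $z$ sees the whole ladder. ∎

*Proof of Theorem 2(c).* By Lemma 4 and (F3), it suffices to treat $r$. Apply two rules exhaustively:

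- delete one of two twins;
- delete the last vertex of a ladder with more than $\ell(k,4)$ vertices.

Both rules preserve whether $r\le k$. A twin is restored by replacing a leaf with a two-leaf tree, and a ladder vertex is restored by Lemma 15.

Ladders with $m\ge4$ can be found in polynomial time by trying all choices of $x_1,x_2,x_{m-1},x_m$. The foot is the set of vertices distinguishing $x_{m-1}$ and $x_m$. The remaining vertices distinguishing $x_1$ and $x_2$ are $x_3,\dots,x_m$. Their order is forced: for $i\le m-2$, only $x_i$ sees the rest of $\{x_i,\dots,x_m\}$ in one colour.

If the reduced instance has more than $3k+4k\,\ell(k,4)=O(k^4)$ vertices, reject it by Lemma 13. Otherwise enumerate all networks with $O(k^4)$ vertices, and check whether one with $r\le k$ can be labelled to explain it. ∎

*Proof of Theorem 3(b).* Let $S$ be a minimal obstruction with $n\ge5$, and take $U$ from Lemma 8. Put $K=k(k+2)$ and $t=3\ell(K,4)+5$.

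By Lemmas 7 and 8, each proper substructure has at most $k+2$ prime nodes. By Lemma 4 and (F3), it is explained by a network with both $\operatorname{rlev}\le k$ and $r\le K$.

Suppose $|U|\ge3k+4k\,\ell(K,t)$. Since $U$ is primitive and $r(S[U])\le k$, Lemma 13 gives a ladder $L$ of $S[U]$ with at least $\ell(K,t)$ vertices. As $L$ is tree-like, $L\ne U$. So $S[L\cup(X\setminus U)]$ is a proper substructure, and Lemma 14 applies to it.

In the resulting interval $y_1,\dots,y_t$, each $z\in X\setminus U$ has an index $e$ such that $\sigma(zy_i)=d_i$ for $i<e$, while $\sigma(zy_i)$ is constant for $i>e$. Indeed, take the largest $e$ with $z\preceq u_e$, or $e=0$ if there is none.

Removing these at most two indices leaves an interval with more than $\ell(K,4)$ terms. This interval is a ladder of $S$. Lemma 15 now gives $\operatorname{rlev}(S)\le k$, a contradiction. Hence $n=O(kK^6)=O(k^{13})$. ∎

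## 7. Eight vertices suffice for galled trees

Following [15], call $S$ *GaTEx* if $\operatorname{rlev}(S)\le1$.

A *presentation* of $S$ partitions $X$ into an *apex* $v$ and two nonempty ordered *sides* $A=(a_1,\dots,a_p)$ and $B=(b_1,\dots,b_q)$. Writing $c(x)=\sigma(xv)$, we require a colour $\kappa$ such that:

- **(P1)** $\sigma(a_ib_j)=\kappa$ for all $i,j$.
- **(P2)** $\sigma(a_ia_j)=c(a_i)$ and $\sigma(b_ib_j)=c(b_i)$ for $i<j$.
- **(P3)** Consecutive terms differ in each of the sequences $\kappa,c(a_1),\dots,c(a_p)$ and $\kappa,c(b_1),\dots,c(b_q)$.

The strudigrams with a presentation are the polar-cats. We use the following result.

**(F6)** [15, Thm. 6.16] Every primitive GaTEx strudigram has a presentation. Every strudigram with a presentation and at least four vertices is primitive.

Conditions (P1) and (P2) alone imply GaTEx: use one cycle with root label $\kappa$ and hybrid $v$, and hang $A$ and $B$ from its two sides. For a primitive strudigram they also imply (P3). Indeed, a failure of (P3) gives twins, or a vertex that sees all others in one colour.

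**Lemma 16.** If $p+q\ge5$, the presentation is unique up to exchanging the sides.

*Proof.* Assume $p\ge q$, so $p\ge3$. Call $x$ *critical* if $X\setminus\{x\}$ is tree-like. Every apex is critical, and every critical vertex lies in every primitive subset.

By (F6), $v$ forms a primitive set together with any three vertices that meet both sides and satisfy (P3). So all critical vertices lie in $\{v,a_1,a_2,b_1\}$. The following triples show that $a_1$ and $a_2$ are not critical.

- If $q\ge2$, avoid $x\in\{a_1,a_2\}$ by taking $b_1,b_2$ and a vertex $a\in\{a_1,a_2,a_3\}\setminus\{x\}$ with $c(a)\ne\kappa$.
- If $q=1$, then $p\ge4$. Avoid $a_1$ by taking $b_1$ with either $a_2,a_3$ or $a_3,a_4$. Avoid $a_2$ by taking $b_1,a_1$ and one of $a_3,a_4$.

If some $b_j$ with $j\ge2$ has $c(b_j)\ne\kappa$, the triple $a_1,a_2,b_j$ avoids $b_1$. So $b_1$ can be critical only if $q=1$, or if $q=2$ and $c(b_2)=\kappa$.

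Suppose a second presentation, with cross colour $\kappa'$, has a different apex. That apex is $b_1$. By the same argument applied to the second presentation, $v$ is the first vertex of one of its sides, and that side has at most two vertices. Hence at most one $x\in X\setminus\{v,b_1\}$ has $c(x)\ne\kappa'$.

Now consider $a_1,a_2,a_3,a_4$ if $p\ge4$, and $b_2,a_1,a_2,a_3$ if $p=3$. Consecutive vertices of this list have different values of $c$. So at least two have $c\ne\kappa'$, a contradiction.

Thus the apex is unique. The colour $\kappa$ is the only colour whose removal disconnects the complete graph on $X\setminus\{v\}$, and the components are $A$ and $B$. Finally, $a_i$ is the only vertex of $\{a_i,\dots,a_p\}$ that sees the rest of $\{a_i,\dots,a_p,v\}$ in one colour. This determines the order of $A$, and likewise that of $B$. ∎

Now let $S-w$ have a presentation. Put $s(x)=\sigma(wx)$ and $\gamma=s(v)$. A *conflict* in $A$ is either

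- a pair $a_i,a_j$ with $i<j$, $s(a_i)\ne c(a_i)$ and $s(a_j)\ne\gamma$; or
- a single vertex $a_i$ for which $s(a_i)$, $c(a_i)$ and $\gamma$ are pairwise distinct.

Conflicts in $B$ are defined in the same way.

**Lemma 17.** If $p+q\ge5$, then $S$ is GaTEx if and only if one of the following holds:

- **(E0)** $s\equiv\gamma$ on $A\cup B$;
- **(E1)** $s=c$ on $A\cup B$;
- **(EA)** $s\equiv\kappa$ on $B$, and $A$ has no conflict;
- **(EB)** $s\equiv\kappa$ on $A$, and $B$ has no conflict.

*Proof.* By (F6), $S-w$ is primitive. Suppose $S$ is GaTEx.

If $S$ is not primitive, then $w$ sees all other vertices in one colour, or it has a twin. The first case is (E0). A twin $v$ gives (E1). A twin $a_i$ gives (EA), because then $s\equiv\kappa$ on $B$, $s=c$ before $a_i$, and $s\equiv\gamma=c(a_i)$ after $a_i$. Similarly, a twin in $B$ gives (EB).

If $S$ is primitive, it has a presentation. Since $S-w$ is not tree-like, $w$ is neither the apex nor the only vertex of a side. Deleting $w$ therefore gives a presentation of $S-w$, which is the given one by Lemma 16. If $w$ lies on side $A$, then $s\equiv\kappa$ on $B$, $s=c$ before $w$, and $s\equiv\gamma$ after $w$. This gives (EA), and the other side gives (EB).

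Conversely, adding a twin, or a vertex that sees all others in one colour, preserves GaTEx. This covers (E0) and (E1). By symmetry, it remains to treat (EA).

If $s=c$ on $A$, append $w$ to $A$. Then (P1) and (P2) hold. Otherwise let $i$ be least with $s(a_i)\ne c(a_i)$. As there is no conflict, $s(a_j)=\gamma$ for all $j>i$, and $\gamma\in\{s(a_i),c(a_i)\}$. If $s(a_i)=\gamma$, insert $w$ just before $a_i$, and again (P1) and (P2) hold. If $c(a_i)=\gamma$, then $w$ is a twin of $a_i$. ∎

*Proof of Theorem 3(c).* Suppose $S$ is a minimal obstruction with $n\ge9$, and take $U$ from Lemma 8. If $|U|=n-2$, delete the last vertex of a longest side in a presentation of $S[U]$. By (F6), this leaves a primitive set of size $n-3$, and (F4) extends it to one of size $n-1$.

So in all cases $S-w$ is primitive for some $w$. It is GaTEx, so it has a presentation, with $p+q\ge7$. All four conditions of Lemma 17 fail.

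**Step 1.** *There are at most two vertices which, together with $a_1$ and $b_1$, witness the failure of all four conditions.*

First suppose that $s\not\equiv\kappa$ on both sides.

- If $s(a_1)\ne\kappa$ and $s(b_1)\ne\kappa$, these two vertices refute (EB) and (EA). Add one vertex refuting (E0) and one refuting (E1).
- Otherwise, say $s(a_1)=\kappa$. Then $a_1$ refutes (E1). Add a vertex with $s\ne\kappa$ from each side. These refute (EA) and (EB). Since $s$ now takes two values, (E0) fails too.

In the remaining case we may assume $s\equiv\kappa$ on $B$. Then $b_1$ refutes (E1), and $A$ has a conflict.

- If $s(a_1)\ne\kappa$, then $a_1$ and $b_1$ refute (EB) and (E0). Add the at most two vertices of a conflict in $A$.
- If $s(a_1)=\kappa$, then $s(a_1)\ne c(a_1)$, so $a_1$ can serve as the first vertex of any conflicting pair in $A$. One added vertex therefore refutes (EA). If some $a\in A$ has $s(a)\ne\kappa$, add it to refute (EB) and (E0). Otherwise $s\equiv\kappa$ on $A\cup B$. Then $\gamma\ne\kappa$, so $a_1$ refutes (E0). Also $B$ has a conflict, and as for $A$, one added vertex refutes (EB).

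**Step 2.** Call $J\subseteq A\cup B$ *admissible* if it contains $a_1$ and $b_1$ and its two subsequences satisfy (P3). *Any vertex $x\notin J$ can be added to an admissible set $J$, preserving admissibility, by adding at most one further vertex.*

Let $y$ be the last vertex of $J$ before $x$ on its side. Let $z$ be the first vertex of $J$ after $x$, if there is one. Since $c(y)\ne c(z)$, the colour $c(x)$ equals at most one of them. If $c(x)=c(y)$, also add the successor of $y$ in the full side. If $c(x)=c(z)$, also add the successor of $x$.

**Conclusion.** Start from $\{a_1,b_1\}$ and add the witnesses from Step 1, using Step 2. We obtain an admissible set $J$ with $|J|\le6$ on which all four conditions fail. While $|J|\le4$, enlarge it by Step 2, so that finally $|J|\in\{5,6\}$. The conditions still fail.

By Lemma 17, $S[J\cup\{v,w\}]$ is not GaTEx. It has at most eight vertices, contradicting the minimality of $S$. The bound is attained already by graphs [12, Thm. 4.8]. ∎

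Thus a strudigram is explained by a galled tree if and only if all its substructures on at most eight vertices are. In particular, up to isomorphism and renaming of colours, there are finitely many minimal obstructions.

Two questions remain open here: whether computing $\operatorname{rlev}$ is NP-hard, and whether the factor $2^{O(k^2)}$ in Theorem 2(a) can be improved.
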